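\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\pd}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Green's functions and exceptional poles]{Critical points of Green's functions on open surfaces: the exact count for all but finitely many poles}
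\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an open surface of finite type, the number of critical points of a Green's function is known to be at most the first Betti number~$b$, and there is a finer bound that involves the conformal structure. We prove that on every orientable surface of finite type the finer bound is attained, and the Green's function is Morse, for all but finitely many positions of the pole. The number of exceptional poles is bounded by an explicit function of~$b$ alone. For surfaces of genus zero with $\la\geq2$ ends we obtain the optimal bound, which is $2\la-4$.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Consider a connected, oriented, noncompact surface $M$ without boundary, carrying a smooth complete metric~$g$. We take $M$ of finite type, with genus $\nu$ and $\la$ ends, so that its first Betti number is
\[
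b:=2\nu+\la-1\,.
\]
By a Green's function we mean a symmetric function $\cG(x,y)$ that solves
\[
\Delta_g\cG(\cdot,y)=-\de_y
\]
and satisfies the two conditions at infinity recalled in Section~\ref{S:Green}. The Green's functions constructed by Li and Tam~\cite{LT87} are of this kind. We write $G_y:=\cG(\cdot,y)$ and let $n(y)$ be the number of critical points of $G_y$ in~$M$.

Enciso and Peralta-Salas proved that $n(y)\leq b$, and that $G_y$ is Morse if equality holds (\cite{EP12} and \cite[Theorem~1.1]{EP13}). They also refined this to
\begin{equation}\label{EP}
n(y)\leq 2\nu+\la'-1
\end{equation}
in \cite[Theorem~5.1]{EP13}. Here $\la'\leq\la$ is the number of hyperbolic ends if there are any, and otherwise the number of ends at which $G_y$ tends to $-\infty$. We will see that $\la'$ does not depend on~$y$. The remaining ends are removable singularities of~$G_y$. The inequality~\eqref{EP} can be strict, because critical points can merge or fall into a removable end, and these results do not say how often this happens. Our purpose is to answer this question.

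The count of critical points with multiplicity is classical for plane domains; see \cite{Wa50} and \cite[Section~2.1]{GS12}. Less is known about their dependence on the pole. Sebbar and Falliero~\cite{SF07} analyzed the annulus. Solynin~\cite{So08} and Gustafsson and Sebbar~\cite{GS12} showed that in a finitely connected plane domain the critical points stay in a fixed compact set. Nondegeneracy has been obtained, for Green's functions and related functions, after a generic perturbation of the domain~\cite{EP12,BMP}. On closed flat tori, Lin and Wang~\cite{LW10} proved that the Green's function has three or five critical points; see~\cite{BE16} for a dynamical proof and~\cite{CFL} for recent work on two poles.

The difficulty is that we keep the surface fixed, and that $\nabla_gG_y$ depends on $y$ harmonically rather than holomorphically. The degenerate critical points are the solutions of four real, generally transcendental equations in four real unknowns. A priori these solutions could form curves or accumulate at an end, and their number could blow up as the conformal structure degenerates. Our main result is that none of this occurs.

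\begin{theorem}\label{T:main}
Let $\cG$ be any Green's function on $M$. There is a set $E\subset M$ with
\[
\#E\leq 2^{112\,b^2}
\]
such that, for every pole $y\in M\setminus E$, the function $G_y$ is Morse and has exactly $2\nu+\la'-1$ critical points. For $y\in E$ it has fewer.
\end{theorem}

We call the points of $E$ the \emph{exceptional poles}. The theorem contains the bounds of~\cite{EP12,EP13} quoted above, and it decides when the topological one is sharp: $n(y)=b$ for all but finitely many poles if there are no removable ends, and for no pole otherwise.

The constant in Theorem~\ref{T:main} is presumably far from optimal. In genus zero we can find the best one. If $\nu=0$ and $\la'=1$ there are no critical points and $E$ is empty, and the other cases are covered by the following result.

\begin{theorem}\label{T:planar}
Suppose that $\nu=0$ and $\la'\geq2$. Then:
\begin{enumerate}
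\item If $y_1\neq y_2$, then $G_{y_1}$ and $G_{y_2}$ have no common critical point.
\item One has
\[
\#E\leq\sum_{y\in M}\big(\la'-1-n(y)\big)\leq\la+\la'-4\leq 2\la-4\,.
\]
\item For all $2\leq\la'\leq\la$ there are a surface and a Green's function with exactly $\la+\la'-4$ exceptional poles.
\end{enumerate}
\end{theorem}

In particular, the Dirichlet Green's function of a plane domain bounded by $\la\geq2$ disjoint Jordan curves is Morse for all but at most $2\la-4$ poles. For a once-punctured torus, we will see that the exceptional poles correspond to the two extra critical points in the theorem of Lin and Wang. Theorem~\ref{T:main} can thus be viewed as a counterpart of their result in any genus, with a much cruder constant.

The proofs draw on three known techniques. Theorem~\ref{T:planar} rests on a count of nodal domains, in the spirit of Cheng~\cite{Ch76}. In positive genus we exclude curves of exceptional poles with the differential-algebraic method of Ax~\cite{Ax71}. Related finiteness statements for universal vectorial extensions of elliptic curves and of their products appear in~\cite{CMZ13,JS18}. The exceptional poles are then counted with Khovanskii's version of Rolle's theorem~\cite{Kh91}.

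In Section~\ref{S:Green} we translate the problem into one about meromorphic differentials on the double of the surface. Section~\ref{S:planar} treats genus zero. In Section~\ref{S:local} we show that in positive genus the solutions of the equations defining~$E$ are isolated, and in Section~\ref{S:bounds} we bound their number. Section~\ref{S:remarks} contains some applications and remarks.

\section{Green's functions and the double of the surface}\label{S:Green}

This section fixes the class of Green's functions and describes how $\nabla_gG_y$ depends on each variable. Following~\cite{EP13}, we impose two conditions for every $y\in M$.

\begin{assumption}\label{A1}
For each geodesic disk $B$ centered at $y$, the supremum of $G_y$ over $M\setminus B$ equals its maximum over $\pd B$.
\end{assumption}

\begin{assumption}\label{A2}
If $M$ has a positive Green's function, $G_y$ is the minimal one.
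\end{assumption}

The Green's function equation, the critical points and their nondegeneracy are conformally invariant. By uniformization we may identify $M$ with the interior of a compact Riemann surface $S$ of genus $\nu$, possibly with boundary, minus finitely many points. There are two cases \cite[Propositions~2.2 and~2.3]{EP13}.

In the \emph{hyperbolic case}, $S$ has $\la'\geq1$ boundary circles and $\cG$ is the Dirichlet Green's function of~$S$. We then set $P:=\emptyset$.

In the \emph{parabolic case}, $S$ is closed, $M=S\setminus\{p_1,\dots,p_\la\}$, and on $S$ one has
\[
\Delta G_y=-\de_y+\sum_i c_i(y)\,\de_{p_i}\,,\qquad c_i(y)\geq0\,,\qquad\sum_ic_i(y)=1\,.
\]
Let $\Gamma$ be the symmetric Green's function of the closed surface $S$ for some conformal metric of area~$1$, so that $\Delta\Gamma(\cdot,y)=1-\de_y$.

\begin{proposition}\label{P:charges}
In the parabolic case the numbers $c_i$ do not depend on $y$, and
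\begin{equation}\label{Gpar}
\cG(x,y)=\Gamma(x,y)-\sum_ic_i\,\Gamma(x,p_i)-\sum_ic_i\,\Gamma(y,p_i)+\mathrm{const}\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $\cG(x,y)=\Gamma(x,y)-\sum_ic_i(y)\Gamma(x,p_i)+a(y)$ for some function~$a$. By the symmetry of $\cG$ and $\Gamma$, it follows that
\[
\sum_ic_i(y)\big[\Gamma(x,p_i)-\Gamma(x',p_i)\big]
\]
is harmonic in $y\in M$ for all $x,x'\in M$. The vectors formed by the brackets span $\RR^\la$, because no nontrivial combination of the $\Gamma(\cdot,p_i)$ is constant. So each $c_i$ is a bounded harmonic function on a punctured closed surface, hence constant. Using the symmetry again, $a(y)+\sum_ic_i\Gamma(y,p_i)$ is constant.
\end{proof}

In the parabolic case we label the ends so that $c_i>0$ exactly for $i\leq\la'$, and set $P:=\{p_1,\dots,p_{\la'}\}$. In both cases we put
\[
S^*:=S\setminus(\pd S\cup P)\,.
\]
Then $S^*\setminus M$ consists of the $\la-\la'$ removable ends, and $\cG$ extends to $S^*\times S^*$ minus the diagonal. There it is harmonic in each variable and real analytic.

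Let $X$ be the double of $S$, with its antiholomorphic involution~$\tau$. In the hyperbolic case $X$ is connected and has genus $2\nu+\la'-1$. In the parabolic case it is the disjoint union of $S$ and its mirror image. We denote by $X_+$ and $X_-$ the components of $X$ containing $S$ and $\tau S$, which coincide in the hyperbolic case. We extend $\cG$ to $X\times X$ so that it is odd under $\tau$ in each variable. By Schwarz reflection the extension is harmonic across~$\pd S$. For $y\in S^*$, the form
\[
\om_y:=-4\pi\,\pd G_y
\]
is a meromorphic differential on~$X$. Its poles are simple, and its divisor of residues is
\begin{equation}\label{res}
y-\tau y-\sum_{p_i\in P}c_i\,(p_i-\tau p_i)\,.
\end{equation}
The zeros of $\om_y$, with their multiplicities, are invariant under~$\tau$. The critical points of $G_y$ are the zeros of $\om_y$ in~$M$, and the nondegenerate ones are the simple zeros. The next statement is the classical count behind~\eqref{EP}.

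\begin{proposition}\label{P:count}
For $y\in S^*$, the differential $\om_y$ has $2\nu+\la'-1$ zeros in $S$, counted with multiplicity, and they lie in $S^*\setminus\{y\}$.
\end{proposition}

\begin{proof}
In the parabolic case $\om_y$ has $\la'+1$ poles on $S$, so it has $2\nu-2+\la'+1$ zeros. In the hyperbolic case it has two poles on $X$, so it has $2(2\nu+\la'-1)$ zeros. None is on $\pd S$ by Hopf's lemma, so half of them are in~$S$.
\end{proof}

From now on we define $E:=\{y\in M: n(y)<2\nu+\la'-1\}$. By Proposition~\ref{P:count}, a pole $y\in M$ belongs to $E$ if and only if $\om_y$ has a multiple zero in $S^*$ or vanishes at a removable end. For all other poles, $G_y$ is Morse and $n(y)=2\nu+\la'-1$. So only the bound on $\#E$ in Theorem~\ref{T:main} remains to be proved.

To describe the dependence on the pole, take $a\in S^*\cup\tau S^*$ and a holomorphic coordinate $z$ at~$a$, and set
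\[
F_a(y):=-4\pi\,\frac{\pd G_y}{\pd z}(a)\,.
\]
Thus $F_a(y)=(\om_y/dz)(a)$ for $y\in S^*$.

\begin{proposition}\label{P:beta}
The function $F_a$ is harmonic on $X\setminus\{a,\tau a\}$, and
\begin{equation}\label{dF}
dF_a=\be_a-\tau^*\be_a\,,
\end{equation}
where $\be_a$ is a meromorphic differential on $X$ whose only pole is at $a$, with principal part $(z-z(a))^{-2}dz$.
\end{proposition}

\begin{proof}
Harmonicity across $\pd S$ follows by reflection, and at $P\cup\tau P$ from~\eqref{Gpar}. Put $\be_a:=\pd F_a$. Near $a$, the function $F_a$ equals $1/(z(a)-z(y))$ plus a harmonic function. Since $F_a\circ\tau=-F_a$, the singular part of $F_a$ at $\tau a$ is antiholomorphic, so $\be_a$ is regular there. The same identity gives $\bar\pd F_a=-\tau^*\be_a$.
\end{proof}

\section{Surfaces of genus zero}\label{S:planar}

Here we prove Theorem~\ref{T:planar} by showing that the pole is a function of the critical point, and that this function is a branched covering. The parabolic case is explicit and serves as a model. The hyperbolic case uses a lemma that we give after the proof.

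\begin{proof}[Proof of Theorem~\ref{T:planar}, parts (1) and (2)]
We will construct an open set $U\subset S^*$ and a branched covering $N:U\to S^*$ of degree $\la'-1$ with two properties. First, the zeros of $\om_y$ in $S$ are the points $x\in N^{-1}(y)$, and the multiplicity of $x$ is the local degree $m(x)$ of~$N$. Second,
\begin{equation}\label{branch}
\sum_{x\in U}\big(m(x)-1\big)\leq2\la'-4\,.
\end{equation}
Part (1) is then immediate. For part (2) we sum over $y\in M$ the identity
\[
\la'-1-n(y)=\sum_{x\in N^{-1}(y)}\big(m(x)-1\big)+\#\big(N^{-1}(y)\setminus M\big)\,,
\]
noting that each of the $\la-\la'$ removable ends lies in at most one fiber.

\subsubsection*{The parabolic case}
Identify $S$ with the Riemann sphere, with $p_{\la'}=\infty$, and put
\begin{equation}\label{Newton}
R(x):=\sum_{i<\la'}\frac{c_i}{x-p_i}\,,\qquad N(x):=x-\frac1{R(x)}\,.
\end{equation}
The poles of $N$ are the $\la'-2$ finite zeros of $R$ and a simple pole at infinity, so $N$ has degree $\la'-1$. It fixes every point of $P$, and
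\[
\frac{\om_y}{dx}=\frac1{x-y}-R(x)=\frac{R(x)}{x-y}\,\big(y-N(x)\big)\,.
\]
The factor $R(x)/(x-y)$ is finite and nonzero both at the zeros of $\om_y$ and on $N^{-1}(y)$. This gives the first property with $U:=N^{-1}(S^*)$, and \eqref{branch} is the Riemann--Hurwitz formula.

\subsubsection*{The hyperbolic case}
Identify $S^*$ with a bounded plane domain with analytic boundary, and write $\om_y=F(x,y)\,dx$. Let $U$ be the set of points $x\in S^*$ such that $F(x,y)=0$ for some $y\in S^*\setminus\{x\}$. By Lemma~\ref{L:nodal} below, this point $y=:N(x)$ is unique and the real differential $D_yF$ is invertible at $(x,N(x))$. By the implicit function theorem, $U$ is open, $N$ is smooth, and
\[
DN=-(D_yF)^{-1}\circ\pd_xF\,,
\]
where $\pd_xF$ acts as multiplication by a complex number.

On each component of $U$ the sign of $\det D_yF$ is constant. So either $N$ or $\overline N$ satisfies locally an inequality $\|DN\|^2\leq K\det DN$ there. By the Stoilow factorization theorem \cite[Section~5.5]{AIM}, a nonconstant map with this property is locally a homeomorphism followed by a holomorphic function.

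The number of zeros of $F(\cdot,y)$ is $\la'-1$ for all~$y$. By Rouch\'e's theorem, for $y$ near $y_0$ all these zeros are therefore near those of $F(\cdot,y_0)$. So $N$ is proper, and hence a branched covering. The zeros are simple when $y$ is a regular value of $N$, and such values are dense. Rouch\'e's theorem then shows that local degrees and multiplicities agree.

To prove~\eqref{branch}, take a compact subsurface $S'\subset S^*$ homeomorphic to $S$ that contains any prescribed finite set of branch values and has no branch values on its boundary. Let $V$ be a component of $N^{-1}(S')$, and let $d$ be its degree over~$S'$. It is a planar surface with at most $d\la'$ boundary circles, so $\chi(V)\geq2-d\la'$. By the Riemann--Hurwitz formula,
\[
\sum_{x\in V}\big(m(x)-1\big)=d\,(2-\la')-\chi(V)\leq2d-2\,.
\]
The degrees of the components add up to $\la'-1$, and \eqref{branch} follows.
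\end{proof}

\begin{lemma}\label{L:nodal}
In the hyperbolic case with $\nu=0$, suppose that $F(x,y)=0$. Then $F(x,y')\neq0$ for all $y'\in S^*\setminus\{x,y\}$, and $D_yF(x,y)$ is invertible.
\end{lemma}

\begin{proof}
If $F(x,y')=0$, put $h:=G_{y'}-tG_y$. If $D_yF(x,y)$ annihilates a vector $e\neq0$, put $h:=D_y\cG(\cdot,y)\,e-tG_y$. In either case, since $G_y(x)>0$, we can choose $t$ so that $h(x)=0$. The function $h$ is harmonic away from its poles, vanishes on $\pd S$, and has a critical point at~$x$.

We claim that $\{h>0\}$ and $\{h<0\}$ are connected. By the maximum principle, each component of these sets accumulates at a pole. In the first case $t>0$, so $h$ tends to $+\infty$ at $y'$ and to $-\infty$ at $y$, and the claim follows. In the second case, as $r\to0$, the function $\varphi\mapsto r\,h(y+re^{i\varphi})$ converges in $C^1$ to $A\cos(\varphi-\varphi_0)$ for some $A>0$. So on each small circle about $y$ the set $\{h>0\}$ is a single arc, which contains the direction~$\varphi_0$. Hence $\{h>0\}$ meets a small punctured disk about $y$ in a connected set. The same holds for $\{h<0\}$, and the claim follows again.

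In a suitable coordinate $\zeta$ centered at $x$ we have $h=\operatorname{Re}\zeta^m$ with $m\geq2$. Take four segments issuing from $x$, in cyclic order, on which $h$ is alternately positive and negative. Join the ends of the positive ones inside $\{h>0\}$, and the ends of the negative ones inside $\{h<0\}$. We obtain two closed plane curves that meet only at $x$ and cross there, which is impossible.
\end{proof}

Part (3) of Theorem~\ref{T:planar} is proved by the following example.

\begin{example}\label{Ex:sharp}
Let $S$ be the Riemann sphere. For any positive weights $c_i$ with sum~$1$, formula~\eqref{Gpar} defines a Green's function on any finitely punctured sphere $M\subset S\setminus P$, equipped with a complete conformal metric~\cite{NO61}. Indeed, Assumption~\ref{A1} follows from the maximum principle and Assumption~\ref{A2} is vacuous.

We first arrange that the map $N$ in~\eqref{Newton} has $2\la'-4$ distinct critical values outside~$P$. For $\la'=2$ there is nothing to do. For $k:=\la'-2\geq1$, give weight $a\in(0,\frac12)$ to $0$ and to $\infty$, and weight $(1-2a)/k$ to each $k$th root of unity. With $u:=x^k$ and $\rho:=a/(1-a)$ one finds
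\[
N(x)=x\,\frac{1-\rho u}{u-\rho}\,,
\]
and the critical points of $N$ are the solutions of
\[
\rho\,(u+u^{-1})=1+\rho^2-k(1-\rho^2)\,.
\]
If $k=1$, they are $x=\rho\pm i\sqrt{1-\rho^2}$, and the critical values $-x^2$ are distinct and not real. If $k\geq2$ and $\rho$ is small, one root is $u\sim-\rho/(k-1)$, and for it $|N|^k$ is of order $\rho^{1-k}$. The map $N$ commutes with $x\mapsto e^{2\pi i/k}x$ and with $x\mapsto1/x$. So its critical values form a large regular $k$-gon and a small one, as required.

Now remove $\la-\la'$ further points $q_j$ in general position. Then the points $N(q_j)$ and the critical values of $N$ are all distinct and lie in~$M$. They are $\la+\la'-4$ exceptional poles.
\end{example}

\section{Local structure of the set of exceptional poles}\label{S:local}

In this section and the next we assume that $\nu\geq1$. For $q\in S^*$, define
\begin{align*}
\cZ&:=\{(x,y)\in S^*\times S^*: \om_y\text{ has a multiple zero at }x\}\,,\\
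\cZ_q&:=\{(q,y): y\in S^*,\ \om_y\text{ vanishes at }q\}\,.
\end{align*}
Every exceptional pole is the second coordinate of a point of $\cZ$, or of a point of $\cZ_q$ for some removable end~$q$.

\begin{theorem}\label{T:discrete}
All the points of $\cZ$ and of $\cZ_q$ are isolated.
\end{theorem}

The idea is to complexify a hypothetical curve in one of these sets, treating $y$ and $\tau y$ as separate variables. The curve then imposes algebraic relations on certain abelian integrals, and we show that these cannot hold. Two lemmas used in the argument are proved afterwards.

\begin{proof}
The sets are real analytic in $S^*\times S^*$ minus the diagonal. If one of them has a non-isolated point, it contains a nonconstant real analytic arc $(x(t),y(t))$, by the stratification of analytic sets~\cite{BM88}. As the zeros of $\om_y$ are isolated, $y(t)$ is nonconstant. Put
\[
v(t):=\tau x(t)\,,\qquad w(t):=\tau y(t)
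\]
for real~$t$. Then $\om_{y(t)}$ vanishes to the same order at $x(t)$ and~$v(t)$.

Fix a meromorphic function $z$ on $X$ that is nonconstant on each component, and a value $t_0$, so that $z$ is a local coordinate at the four points $x,v,y,w$ when $t=t_0$. For a differential $\eta$ we write $\eta(a)$ for $(\eta/dz)(a)$. The four arcs extend holomorphically to complex $t$ near~$t_0$. Let $\cM$ be the field of germs of meromorphic functions at~$t_0$, and let a prime denote $d/dt$.

Let $K\subset\cM$ be the subfield generated by the germs $f(y)$ and $f(w)$, with $f$ meromorphic on~$X$. If $K$ has transcendence degree~$1$ over $\CC$, we say that $y$ and $w$ are \emph{dependent}. Then $K$ is the function field of a compact connected Riemann surface $C$, and $(y,w)$ factors through nonconstant holomorphic maps
\[
\pi_1:C\to X_+\,,\qquad\pi_2:C\to X_-\,.
\]
Notice that $\pi_1\neq\pi_2$, since $y(t)\neq\tau y(t)$. Otherwise we say that $y$ and $w$ are \emph{independent}, and $K$ is the function field of $X_+\times X_-$.

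\subsubsection*{Constant $x$}
Suppose that $x$, and hence $v$, is constant. Differentiating $F_x(y(t))=F_v(y(t))=0$ and using~\eqref{dF}, we get
\[
y^*\be_x=w^*\be_x\,,\qquad y^*\be_v=w^*\be_v\,.
\]
The differential $\be_v$ has a pole on $X_-$, so by the second equation it does not vanish identically on $X_+$ either. Thus $f:=\be_x/\be_v$ is a meromorphic function on $X$ with a pole at $x$, and $f(y)=f(w)$. Hence $y$ and $w$ are dependent, and on $C$ we have
\[
\pi_1^*\be_x=\pi_2^*\be_x\,,\qquad f\circ\pi_1=f\circ\pi_2\,.
\]

Take $c\in\pi_1^{-1}(x)$. Since $x$ is the only pole of $\be_x$, we also have $\pi_2(c)=x$. Near $x$ we can write $\be_x=du$, where $u$ has a simple pole at~$x$. Then $u\circ\pi_2=u\circ\pi_1+k$ near $c$ for some constant~$k$. As a function of $u$, the germ $f$ has a pole at $u=\infty$, say $f=Au^m+\cdots$ with $A\neq0$ and $m\geq1$. Therefore
\[
0=f(u+k)-f(u)=Amk\,u^{m-1}+\cdots\,.
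\]
So $k=0$ and $\pi_1=\pi_2$, a contradiction. This settles the case of~$\cZ_q$.

\subsubsection*{Nonconstant $x$: the relations}
We may now suppose that $x(t)$ is nonconstant and is a multiple zero of $\om_{y(t)}$. Choose points $a_1,\dots,a_\kappa\in S^*\cup\tau S^*$ at which $z$ is a coordinate, and a basis $\al_1,\dots,\al_\kappa$ of the holomorphic differentials on $X$, such that $\al_j(a_k)=\de_{jk}$. After moving $t_0$, we can assume that $y(t_0)$ and $w(t_0)$ avoid the points $a_j$ and $\tau a_j$. Put $\eta_j:=\be_{a_j}$ and $s_j(t):=F_{a_j}(y(t))$ for real~$t$. Then $s_j\in\cM$, and by~\eqref{dF}
\begin{equation}\label{sj}
s_j'=\eta_j(y)\,z(y)'-\eta_j(w)\,z(w)'\,.
\end{equation}

For general $(y,w)\in X_+\times X_-$, let $\om^0_{y,w}$ be the unique differential with simple poles that vanishes at all the $a_j$ and has the residues~\eqref{res} with $\tau y$ replaced by~$w$. Differentials of the third kind can locally be chosen to depend meromorphically on their poles, for instance by means of the prime form~\cite{Fa73}. Subtracting the appropriate combination of the $\al_j$, we see that $R(x,y,w):=\om^0_{y,w}(x)$ is a single-valued meromorphic function on $X\times X_+\times X_-$, and hence rational. It is holomorphic at $(x,y,w)$ and at $(v,y,w)$ when $t=t_0$. For real $t$ we have $\om_{y(t)}=\om^0_{y(t),w(t)}+\sum_js_j(t)\,\al_j$. So the condition of a multiple zero gives two identities in~$\cM$:
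\begin{equation}\label{double}
R(x,y,w)+\sum_js_j\,\al_j(x)=0\,,\qquad
\pd_xR(x,y,w)+\sum_js_j\,\pd_x\al_j(x)=0\,,
\end{equation}
where $\pd_x$ is the derivative with respect to $z(x)$.

Let $\de:\cM\to\cD$ be the universal derivation into the space $\cD$ of K\"ahler differentials of $\cM$ over~$\CC$. Recall that elements of $\cM$ are algebraically independent if and only if their images under $\de$ are linearly independent over~$\cM$. Let $\ell:\cD\to\cM$ be the $\cM$-linear map with $\ell(\de f)=f'$. By~\eqref{sj}, it annihilates the elements
\[
\te_j:=\de s_j-\eta_j(y)\,\de z(y)+\eta_j(w)\,\de z(w)\,.
\]
Now apply $\de$ to the first identity in~\eqref{double}. The coefficient of $\de z(x)$ vanishes by the second identity, so $\sum_j\al_j(x)\,\de s_j$ is a combination of $\de z(y)$ and $\de z(w)$. The same argument applies to~$v$. Hence
\begin{equation}\label{Theta}
\sum_j\al_j(x)\,\te_j\quad\text{and}\quad\sum_j\al_j(v)\,\te_j\quad\text{belong to}\quad
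L:=\ker\ell\cap\operatorname{span}_\cM\{\de z(y),\de z(w)\}\,.
\end{equation}
As $z(y)'\neq0$, the space $L$ has dimension $0$ if $y$ and $w$ are dependent and dimension $1$ if they are independent. We set
\[
\Lambda:=\Big\{c\in\CC^\kappa:\sum_jc_j\te_j=0\Big\}\,.
\]
By Lemma~\ref{L:Ax} below, $\Lambda$ spans all the $\cM$-linear relations among the~$\te_j$.

\subsubsection*{The dependent case}
Here $L=0$, so the vectors $(\al_j(x))_j$ and $(\al_j(v))_j$ lie in the $\cM$-span of~$\Lambda$. If $\Lambda\neq\CC^\kappa$, some nontrivial combination of the $\al_j$ vanishes along both of the nonconstant arcs $x(t)$ and $v(t)$, which is impossible. So $\Lambda=\CC^\kappa$.

By Lemma~\ref{L:Ax}, $\pi_1^*\eta_j-\pi_2^*\eta_j$ is then exact on $C$ for every~$j$. The $\eta_j$ have no residues, so they define classes in $H^1(X;\CC)$, and holomorphic maps respect the Hodge decomposition. Taking $(0,1)$-components, using Lemma~\ref{L:Hodge} and conjugating, we find
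\[
\pi_1^*\al=\pi_2^*\al\qquad\text{for every holomorphic differential $\al$ on $X$.}
\]
In the parabolic case this fails when $\al$ is nonzero on $X_+$ and zero on $X_-$. In the hyperbolic case $X$ has genus at least~$2$, and $\pi_1$ and $\pi_2$ have the same composition with the canonical map. As $\pi_1\neq\pi_2$, the surface $X$ is hyperelliptic and $\pi_2=\iota\circ\pi_1$, where $\iota$ is the hyperelliptic involution. But $\iota^*\al=-\al$, so $\pi_1^*\al=0$ for all $\al$, a contradiction.

\subsubsection*{The independent case}
Here $\Lambda=0$ by Lemmas~\ref{L:Ax} and~\ref{L:Hodge}, so the $\te_j$ are linearly independent over~$\cM$. Since $\dim L=1$, it follows from~\eqref{Theta} that the vectors $(\al_j(x))_j$ and $(\al_j(v))_j$ are linearly dependent. In the parabolic case this is impossible, because $x$ and $v$ lie in different components of $X$ and the holomorphic differentials on a surface of positive genus have no common zero.

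In the hyperbolic case, the canonical map takes the same value at the distinct points $x(t)$ and $\tau x(t)$ for real~$t$. So $X$ is hyperelliptic and $\tau x(t)=\iota x(t)$. Let $\rho:X\to\PP^1$ be the quotient by~$\iota$. The trace $\rho_*\om_{y(t)}$ is a differential on $\PP^1$ with at most simple poles and with divisor of residues $\rho(y)-\rho(\tau y)$. It vanishes at $\rho(x)$, because $\om_{y(t)}$ vanishes at both of the distinct preimages $x$ and $\tau x$. A differential on $\PP^1$ with exactly two simple poles has no zeros, so $\rho(y)=\rho(\tau y)$. Thus $w=\iota y$, which contradicts independence.
\end{proof}

The first assertion of the next lemma and its proof are due to Ax~\cite{Ax71}. We keep the notation of the preceding proof.

\begin{lemma}\label{L:Ax}
The space of $\cM$-linear relations among $\te_1,\dots,\te_\kappa$ is spanned by~$\Lambda$. Moreover, let $c\in\Lambda$ and $\eta:=\sum_jc_j\eta_j$. In the dependent case $\pi_1^*\eta-\pi_2^*\eta$ is exact on $C$, and in the independent case $\eta$ is exact on~$X$.
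\end{lemma}

\begin{proof}
The Lie derivative $\cL:\cD\to\cD$ is the additive map with $\cL(h\,\de f)=h'\,\de f+h\,\de f'$. If $h$ and $f$ are algebraically dependent, then $h'\,\de f=f'\,\de h$, so $\cL(h\,\de f)=\de(hf')$. Applying this to each term of $\te_j$ gives $\cL\te_j=\de(\ell\te_j)=0$. Hence the derivative of a relation among the $\te_j$ is again a relation. Take the basis of the space of relations that is in reduced row echelon form. The derivative of a basis vector is a relation that vanishes in all the pivot positions, so it is zero. Thus the basis is constant.

If $c\in\Lambda$, then $s:=\sum_jc_js_j$ satisfies
\[
\de s=\eta(y)\,\de z(y)-\eta(w)\,\de z(w)\,.
\]
Hence $s$ is algebraic over~$K$. The right-hand side is defined over $K$, so the conjugates of $s$ satisfy the same equation, and so does their average, which lies in~$K$. In the dependent case this is the assertion. In the independent case it says that the difference of the pullbacks of $\eta$ by the two projections is exact on $X_+\times X_-$. Restricting to a general horizontal curve and a general vertical curve shows that $\eta$ is exact on $X_+$ and on~$X_-$.
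\end{proof}

\begin{lemma}\label{L:Hodge}
The $(0,1)$-components of the classes $[\eta_1],\dots,[\eta_\kappa]$ form a basis of $H^{0,1}(X)$.
\end{lemma}

\begin{proof}
Suppose that the class of $\sum_jc_j\eta_j$ has type $(1,0)$. Then $\sum_jc_j\eta_j=\al+df$, where $\al$ is holomorphic and the only singularities of $f$ are the principal parts $-c_j/(z-z(a_j))$ at the points~$a_j$. The residue theorem applied to $f\al_j$ gives $c_j=0$. Since $\dim H^{0,1}(X)=\kappa$, the lemma follows.
\end{proof}

\section{Bounds for the number of exceptional poles}\label{S:bounds}

We now complete the proof of the main theorem. An interpolation formula expresses $\om_y$ through a controlled number of the functions $F_a$. These have algebraic derivatives by~\eqref{dF}, so they can be eliminated one at a time with Rolle's theorem. The elimination is carried out in a lemma that follows the proof.

\begin{proof}[Proof of Theorem~\ref{T:main}]
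The case $\nu=0$ follows from Proposition~\ref{P:count} and Theorem~\ref{T:planar}. So let $\nu\geq1$, and notice that $b\geq2$ and $\la\leq b-1$. Let $A$ be a finite subset of $\cZ$, or of $\cZ_q$ for a removable end~$q$. We will show that
\begin{equation}\label{boundA}
\#A\leq2^{111\,b^2}\,.
\end{equation}
There are at most $\la$ sets to consider, so this gives $\#E\leq b\,2^{111b^2}\leq2^{112b^2}$.

\subsubsection*{Interpolation}
We work on $X_+$, whose genus $\ga$ is at most~$b$. Let $T$ consist of those points $x,y,\tau x,\tau y$, with $(x,y)\in A$, that lie in~$X_+$. A line bundle of degree $2\ga+1$ is very ample. A generic pencil of its sections defines a meromorphic function $z$ on $X_+$ of degree $2\ga+1$, with simple poles and simple ramification, which is finite, unramified and injective on~$T$. Put
\[
Q(x,y):=\begin{cases}
\big(z(x)-z(y)\big)\big(z(x)-z(\tau y)\big)&\text{in the hyperbolic case,}\\
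z(x)-z(y)&\text{in the parabolic case.}
\end{cases}
\]
Then $Q\neq0$ on~$A$.

Let $V$ be the space of meromorphic differentials on $X_+$ whose poles are bounded by the divisor $2(z)_\infty+P$. By the Riemann--Roch theorem,
\[
m:=\dim V=5\ga+1+\#P\leq5b+1\,.
\]
Choose generic points $a_1,\dots,a_m\in S^*\setminus T$, and the basis $\xi_1,\dots,\xi_m$ of $V$ with $(\xi_j/dz)(a_k)=\de_{jk}$. By genericity, $z$ is a local coordinate at each $a_k$ and, in the hyperbolic case, at each~$\tau a_k$.

Let $\Pi\subset X_+$ consist of $P$, the $6\ga$ ramification points of $z$, the poles of $z$ and the points $a_k$. In the hyperbolic case we also include the images under $\tau$ of the poles and of the~$a_k$. Then $\Pi\cap T=\emptyset$ and
\[
2\ga+1\leq\#\Pi\leq6\ga+2(2\ga+1)+2m+\#P\leq23b\,.
\]
Put $Y:=X_+\setminus\Pi$, and define a smooth function on $Y\times Y$ by
\[
H(x,y):=\sum_{k=1}^m\frac{\xi_k}{dz}(x)\,Q(a_k,y)\,F_{a_k}(y)\,.
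\]
If $y\in S^*\cap Y$, then $Q(\cdot,y)\,\om_y$ belongs to~$V$. Expanding it in the basis $\xi_k$ gives
\[
H(x,y)=Q(x,y)\,\frac{\om_y}{dz}(x)\,.
\]
Set $\Psi:=|H|^2+|\pd_xH|^2$ if $A\subset\cZ$, and $\Psi:=|H|^2+|z(x)-z(q)|^2$ if $A\subset\cZ_q$. By Theorem~\ref{T:discrete}, the points of $A$ are isolated zeros of~$\Psi$.

\subsubsection*{Degrees}
Let $\si_1,\dots,\si_r$ be the real and imaginary parts of the functions $F_{a_k}$, so that $r=2m\leq11b$. For $k\geq0$, put $W_k:=Y\times Y\times\RR^k$. The real and imaginary parts of $z(x)$ and $z(y)$, together with $u\in\RR^k$, are local coordinates at every point of~$W_k$. All partial derivatives will refer to these coordinates.

Let $\cA_d$ be the space of real-valued functions on $W_k$ that are finite sums of products
\[
f_1(x)\,\overline{f_2(x)}\,f_3(y)\,\overline{f_4(y)}\;p\big(u,\si_1(y),\dots,\si_r(y)\big)\,.
\]
Here $p$ is a polynomial of degree at most $d$, and the $f_i$ are meromorphic on $X_+$, holomorphic on $Y$, and have poles of order at most~$d$. Clearly $\cA_d\cA_{d'}\subset\cA_{d+d'}$.

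As the ramification of $z$ is simple, $d/dz$ raises the order of a pole by at most~$2$. By~\eqref{dF}, the partial derivatives of each $\si_j$ belong to $\cA_2$ and do not involve any of the~$\si_i$. Hence partial differentiation maps $\cA_d$ into $\cA_{d+2}$ and introduces no new~$\si_i$. The functions $\xi_k/dz$ have poles of order at most~$2$, so the real and imaginary parts of $H$ are in~$\cA_2$. Therefore $\Psi\in\cA_8$, and the four components of $\nabla\Psi$ are in~$\cA_{10}$.

\subsubsection*{The count}
Each point of $A$ is a strict local minimum of~$\Psi$. For every small $\varepsilon\in\RR^4$, subtracting from $\Psi$ the linear function of the coordinates with gradient $\varepsilon$ therefore leaves a local minimum near each point of~$A$. By Sard's theorem we can take $\varepsilon$ to be a regular value of~$\nabla\Psi$. Then the system $\nabla\Psi=\varepsilon$ has at least $\#A$ nondegenerate solutions, and Lemma~\ref{L:Rolle} below gives
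\[
\#A\leq2^{r(r+1)/2}\,52^r\,\big(10\,(r+4)\,\#\Pi\big)^4\,.
\]
Since $r\leq11b$, $\#\Pi\leq23b$ and $b\geq2$, the three factors are at most $2^{64b^2}$, $2^{33b^2}$ and $(2990\,b^2)^4\leq2^{14b^2}$, respectively. This proves~\eqref{boundA}.
\end{proof}

The next lemma adapts Khovanskii's argument~\cite{Kh91} to the spaces~$\cA_d$.

\begin{lemma}\label{L:Rolle}
Four functions in $\cA_{10}$ have at most
\[
2^{r(r+1)/2}\,52^r\,\big(10\,(r+4)\,\#\Pi\big)^4
\]
nondegenerate common zeros in~$W_0$.
\end{lemma}

\begin{proof}
For $0\leq k\leq r$ and $\mathbf d=(d_1,\dots,d_{k+4})$, consider systems of $k+4$ functions $\Phi_i\in\cA_{d_i}$ on $W_k$ that involve only $\si_1,\dots,\si_{r-k}$. Let $\mu_k(\mathbf d)$ be the supremum of the number of nondegenerate common zeros of such a system. We claim that, for $k<r$,
\begin{equation}\label{step}
\mu_k(\mathbf d)\leq2\,\mu_{k+1}(\mathbf d,e+2)\,,\qquad\text{where } e:=\sum_i(d_i+2)\,.
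\end{equation}

Take a system and mark finitely many of its nondegenerate zeros. Replace $\si_{r-k}$ by a new variable $u_{k+1}$, taking real parts if necessary, to obtain functions $\widetilde\Phi_i\in\cA_{d_i}$ on~$W_{k+1}$. Nondegenerate zeros persist when small constants are added to the~$\Phi_i$. So by Sard's theorem we may assume that $0$ is a regular value of~$\widetilde\Phi$. Then $\mathcal C:=\widetilde\Phi^{-1}(0)$ is a smooth curve that is closed in~$W_{k+1}$.

The marked zeros correspond to points of $\mathcal C$ at which $\phi:=u_{k+1}-\si_{r-k}(y)$ vanishes and the Jacobian determinant $J$ of $(\widetilde\Phi,\phi)$ does not. The function $J$ belongs to $\cA_{e+2}$, does not involve $\si_{r-k}$, and vanishes at the critical points of $\phi|_{\mathcal C}$. The number of marked points equals the number of arcs of $\mathcal C$ between consecutive marked points, plus the number of noncompact components of $\mathcal C$ that contain a marked point. (A circle with a single marked point counts as one arc.)

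By Rolle's theorem, $J$ vanishes inside each of these arcs, while it is nonzero at the endpoints. So for a small generic $\varepsilon>0$, each arc contains at least two nondegenerate solutions of $\widetilde\Phi=0$, $J=\pm\varepsilon$. Hence there are at most $\mu_{k+1}(\mathbf d,e+2)$ arcs.

Since $\#\Pi\geq2\ga+1$, there is a meromorphic function $f$ with a simple pole at each point of $\Pi$ and no other poles. The function $|f(x)|^2+|f(y)|^2+|u|^2$ is proper on $W_{k+1}$ and belongs to $\cA_2\subset\cA_{e+2}$. A large generic level set meets transversally each of the noncompact components in question. So there are at most $\mu_{k+1}(\mathbf d,e+2)$ of them, and \eqref{step} follows.

When $k=r$, no $\si_j$ appears. Each $\Phi_i$ is then the restriction of a holomorphic section of $\mathcal E^{\otimes d_i}$ on
\[
X_+\times\overline{X_+}\times X_+\times\overline{X_+}\times\PP^r\,,
\]
where the line bundle $\mathcal E$ is the product of $\mathcal O(\Pi)$ on each of the four curves and $\mathcal O(1)$ on~$\PP^r$. A nondegenerate real zero is a nondegenerate complex zero, so it persists when the sections are perturbed to generic ones. As $\mathcal E$ is very ample, B\'ezout's theorem gives
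\[
\mu_r(\mathbf d)\leq d_1\cdots d_{r+4}\,\frac{(r+4)!}{r!}\,(\#\Pi)^4\leq d_1\cdots d_{r+4}\,\big((r+4)\,\#\Pi\big)^4\,.
\]

Finally, we start from $\mathbf d=(10,10,10,10)$ and apply \eqref{step} $r$ times. Initially $e+4=52$, and this quantity doubles at each step. So the degrees added are at most $52\cdot2^j$ for $j=0,\dots,r-1$. Their product is at most $52^r\,2^{r(r-1)/2}$, and the $r$ steps contribute a further factor~$2^r$. The lemma follows.
\end{proof}

\section{Applications and remarks}\label{S:remarks}

We close with a dynamical consequence, a case of positive genus in which $E$ can be determined, and a comment on the hypothesis of finite type.

\subsection*{The gradient field}
For $y\notin E$, the field $\nabla_gG_y$ studied in~\cite{EP13} has exactly $2\nu+\la'-1$ zeros, all of them hyperbolic saddles. By the implicit function theorem they depend smoothly on~$y$. So they form an unbranched covering of degree $2\nu+\la'-1$ over $M\setminus E$. Since $E$ is finite, any two nonexceptional poles can be joined by a path along which no bifurcation of zeros takes place.

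\subsection*{Once-punctured tori}
Let $S$ be a flat torus and $M=S\setminus\{0\}$. Then $\Gamma(x,y)=\Gamma_0(x-y)$, where $\Gamma_0$ is even, and the three half periods are critical points of~$\Gamma_0$.

\begin{proposition}
The map $x\mapsto2x$ is a bijection from the set of critical points of $\Gamma_0$ that are not half periods onto~$E$.
\end{proposition}

\begin{proof}
By~\eqref{Gpar}, $G_y(x)$ equals $\Gamma_0(x-y)-\Gamma_0(x)$ up to a function of~$y$. So $G_y(x)+G_y(y-x)$ does not depend on $x$, and the involution $x\mapsto y-x$ permutes the two zeros of~$\om_y$. A double zero must therefore satisfy $2x=y$. Conversely, if $2x=y$, then $G_y-G_y(x)$ is odd about $x$, so $x$ is degenerate whenever it is critical. At such a point $\nabla G_y(x)=-2\nabla\Gamma_0(x)$. The half periods are excluded because $y\neq0$, and the map is injective because $\om_y$ has at most one double zero.
\end{proof}

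The theorem of Lin and Wang~\cite{LW10,BE16}, that $\Gamma_0$ has three or five critical points, is thus equivalent to the statement that $\#E$ is $0$ or~$2$. The square torus realizes the first value and the hexagonal torus the second. We do not know whether $\#E$ admits a bound polynomial in~$b$ for every genus.

\subsection*{Surfaces of infinite type}
The finiteness of $E$ fails without the assumption of finite type. Let $S^*$ be a plane annulus, and let $N:U\to S^*$ be the map of Section~\ref{S:planar}, which in this case is a homeomorphism without fixed points. Remove from $S^*$ a point $q\in U$ and a sequence of distinct points $q_j\in U$ converging to it, and equip the resulting surface with a complete conformal metric. A countable compact set is polar, so the minimal Green's function does not change. Here $2\nu+\la'-1=1$, but $G_y$ has no critical points for $y=N(q_j)$, and these poles belong to the surface for all large~$j$.

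\end{document}
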